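# A short proof of the power variation limit theorems for fractional infinitely divisible random fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basse-O'Connor, Pilipauskaitė and Podolskij found the first-order limits of power variations of fractional random fields driven by a symmetric infinitely divisible random measure. Their result covers three regimes for each of two classes of kernels. We prove all six statements from two elementary lemmas, under slightly weaker hypotheses. The main device is to condition on the absolute size of each jump and on the unit cube containing it. Khintchine's inequality then replaces the noise by finitely many jumps, uniformly in the mesh size.

## 1. Introduction

### Known results

Basse-O'Connor, Lachièze-Rey and Podolskij [4] showed that the power variation of a Lévy-driven moving average on the line has three first-order regimes. The limit is a sum over jumps, a constant, or the integral of a power of the derivative. Extensions in one dimension appear in [2, 3].

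Basse-O'Connor, Pilipauskaitė and Podolskij [5, Theorems 3.1 and 3.2] treated random fields, for both isotropic and product kernels. Product kernels give mixed limits with no one-dimensional counterpart. The later paper [10] studies local scaling limits of related fields. I know of no proof of the theorems of [5] other than the original one, which runs as follows.

- **Jump regime.** For each class of kernels, the compound Poisson case is treated first. Increments are split into main, boundary and remainder terms, and the noise is split again to bound the remainder. Small jumps are then restored. The estimates use the Musielak–Orlicz moment theory of [12].
- **Constant regime.** The proof uses ergodicity theorems for stable fields and a multiparameter ergodic theorem.
- **Differentiable regime.** The proof uses Cohn's theorem on measurable modifications, the Braverman–Samorodnitsky criterion for $L^p$ paths [7], a series representation and the Itô–Nisio theorem.

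### What is new

We treat both classes of kernels, including the mixed limits, together. One moment bound (Lemma 3) reduces both the jump regime and the differentiable regime to finite sums. With finitely many jumps, the rescaled kernel can be replaced by a continuous function of compact support, so boundary and remainder terms do not arise. The same replacement reduces the constant regime to the i.i.d. law of large numbers. Of the tools listed above, only a series representation remains, and we derive it from the Lévy–Itô decomposition.

The statement also improves in two small ways. The monotonicity assumption on the kernel is replaced by a weaker summability condition, and the restriction $p\ne\theta$ is removed from [5, Theorem 3.2(iii)].

Several ingredients are borrowed. The pointwise kernel bounds in Lemma 2 and the picture of separated jumps come from [4, 5]. The equidistribution of fractional parts goes back to Tukey [14]. Conditioning in Poisson series is a classical technique; see [13]. Finitely dependent approximation is used for central limit theorems in [3, 11].

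## 2. The theorem

We write $|x|$ for the maximum norm, $\|x\|$ for the Euclidean norm and $\|\cdot\|_r$ for the $L^r$ (quasi-)norm. Put $Q=[0,1)^d$ and $I_n=\{0,\dots,n-1\}^d$. For a function $g$ of $m$ variables, let
$$
\partial g=\partial_1\cdots\partial_m g,\qquad
\Delta_\delta g(x)=\sum_{e\in\{0,1\}^m}(-1)^{m+e_1+\dots+e_m}g(x+\delta e).
$$
Functions are set to $0$ on the null sets where they are undefined. The letter $C$ denotes finite deterministic constants.

### The noise

Let $\nu\neq0$ be a symmetric Lévy measure; the case $\nu=0$ is trivial. Let $L$ be an independently scattered random measure on $\mathbb R^d$ with
$$
\mathbb E e^{\mathrm itL(B)}=\exp\Big(\mathrm{Leb}(B)\int(\cos ty-1)\,\nu(dy)\Big).
$$
As in [5], the probability space $(\Omega,\mathcal F,\mathbb P)$ is taken to carry a uniform variable independent of $L$.

Put $\bar\nu(y)=\nu(\{u:|u|>y\})$. For some $0\le\beta<2$ and $0<\theta\le2$ we assume
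$$
\bar\nu(y)\le Cy^{-\beta}\quad(0<y\le1),\qquad \bar\nu(y)\le Cy^{-\theta}\quad(y\ge1),
$$
and also $\int y^2\nu(dy)<\infty$ if $\theta=2$. These conditions follow from assumptions $(\beta)$ and $(\theta)$ of [5].

For $\beta<a\le2$ and $x>0$, write
$$
v_a(x):=\int(1\wedge|xy|^a)\,\nu(dy)=a\int_0^1u^{a-1}\bar\nu(u/x)\,du,
$$
and put $v_a(0)=0$. Inserting the bounds on $\bar\nu$, or using the second moment when $a=\theta=2$, gives
$$
v_a(x)\le
\begin{cases}Cx^\beta,&x\ge1,\\ Cx^{a\wedge\theta},&x\le1,\text{ unless }a=\theta<2.\end{cases}
\tag{1}
$$

By [12, Proposition 2.6 and Theorem 2.7], the integral $L(\phi)=\int\phi\,dL$ exists if and only if $\int v_2(|\phi(s)|)\,ds<\infty$, and then
$$
\mathbb E e^{\mathrm iL(\phi)}=\exp\iint\big(\cos(y\phi(s))-1\big)\,\nu(dy)\,ds. \tag{2}
$$

### The field

Let $X(t)=L(K(t,\cdot))$. Here $K(t,s)$ equals $g(t-s)$ plus finitely many terms, each of which is constant in some coordinate of $t$. We assume that these integrals exist. By (1), assumption $(g)$ of [5] guarantees this.

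The extra terms have zero rectangular increments, so $\Delta_{1/n}X(t)=L(\Delta_{1/n}g(t-\cdot))$. Fix $p>0$ and set
$$
V_n(p)=\sum_{i\in I_n}|\Delta_{1/n}X(i/n)|^p,\qquad r=p\vee\beta.
$$

The kernel is a product of $d/m$ factors, each a function of $m$ variables:
$$
g=g_1\otimes\dots\otimes g_{d/m},\qquad g_b=f_bh_b,\qquad h_b(x)=\|x\|^{m\alpha_b}.
$$
Here $\alpha_b\ne0$, $f_b\in C^m(\mathbb R^m)$ and $f_b(0)=1$. The two classes of [5] are:

- **(H1)** $m=d$, and we put $q=\theta$;
- **(H2)** $m=1$, and we put $q=\theta\wedge r$.

For $z\in\mathbb Z^m$, define
$$
\psi_b(z)=1\quad\text{if }|z|\le2,\qquad \psi_b(z)=\sup_{|x|\le2}|\partial g_b(x-z)|\quad\text{if }|z|>2.
$$
Our decay assumption is
$$
\psi_b\in\ell^q(\mathbb Z^m)\quad\text{for every }b. \tag{D}
$$

In [5] it is assumed instead that, outside some ball, $|\partial g_b|$ is radially non-increasing and belongs to $L^q$. This implies (D). Indeed, for large $|z|$ we have $\|x-z\|\ge\|s/2\|$ whenever $|x|\le2$ and $s\in z+[0,1)^m$. Hence $\psi_b(z)^q\le\int_{z+[0,1)^m}|\partial g_b(s/2)|^q\,ds$, which is summable over large $z$.

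### Statement

Put $H_b=\alpha_b+1/r$. Call the factor $g_b$ *rough* if $0<H_b<1$ and *smooth* if $H_b>1$. Assume that every factor is rough or smooth, and that the rough factors occupy the first $k$ coordinates. Under (H1), $k$ is $0$ or $d$.

Write $x=(x',x'')\in\mathbb R^k\times\mathbb R^{d-k}$, and define
$$
\gamma_b=\begin{cases}\Delta_1h_b&\text{(rough)},\\ \partial g_b&\text{(smooth)},\end{cases}
\qquad G=\bigotimes_b\gamma_b,\qquad
W_n=n^{pm\sum_b(H_b\wedge1)-d}\,V_n(p).
$$
For a function $\phi$ on $\mathbb R^d$, let
$$
\Phi_\phi(u,x)=\sum_{l\in\mathbb Z^k}\int_{[0,1]^{d-k}}|\phi(l-u,t-x)|^p\,dt,\qquad u\in\mathbb R^k,\ x\in\mathbb R^{d-k}.
$$
The integral is omitted when $k=d$. Recall that *stable convergence* means convergence in law jointly with every $\mathcal F$-measurable random variable.

**Theorem 1.** *Assume (H1) or (H2), together with (D).*

**(i)** *Let $k\ge1$ and $p>\beta$. Under (H2), exclude the case $p=\theta<2$. Let $s_j$ and $y_j>0$ be the positions and absolute sizes of the jumps of $L$. Let $U_j$ be i.i.d. uniform on $[0,1]^k$, defined on an extension and independent of $\mathcal F$. Then*
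$$
W_n\longrightarrow Z:=\sum_{j:\,s_j'\in[0,1]^k}y_j^p\,\Phi_G(U_j,s_j'')\quad\text{stably},
$$
*and $Z<\infty$ almost surely.*

**(ii)** *Let $k\ge1$ and $p<\beta=\theta$. Let $L$ be symmetric $\beta$-stable with Lebesgue control measure. Then $G\in L^\beta$ and*
$$
W_n\longrightarrow\mathbb E|L(Q)|^p\,\|G\|_\beta^p\quad\text{in }L^1(\mathbb P).
$$

**(iii)** *Let $k=0$ and $p\ge1$. The field $Y(t)=L(G(t-\cdot))$, $t\in[0,1]^d$, exists and has a measurable version with paths in $L^p$, and*
$$
W_n\longrightarrow\int_Q|Y(t)|^p\,dt\quad\text{almost surely}.
$$

Theorem 1 contains [5, Theorem 3.1] under (H1) and [5, Theorem 3.2] under (H2). The exponents of $n$ in the three cases are
$$
pm\sum_{b\text{ rough}}\alpha_b+(d-k)(p-1),\qquad
m\sum_{b\text{ rough}}(pH_b-1)+(d-k)(p-1),\qquad d(p-1).
$$
Both $\Phi_G$ and $\|G\|_\beta$ factor over $b$. The variable $Z$ is the integral against $\Lambda^\dagger$ or $\Lambda^\ddagger$ in [5], written as a sum over atoms. Its conditional law given $\mathcal F$ does not depend on how the jumps are enumerated.

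## 3. Rescaling the kernel

Define
$$
\gamma_{b,n}(x)=\begin{cases}n^{m\alpha_b}(\Delta_{1/n}g_b)(x/n)&\text{(rough)},\\ n^m\Delta_{1/n}g_b(x)&\text{(smooth)},\end{cases}
\qquad G_n=\bigotimes_b\gamma_{b,n}.
$$
The maps
$$
S_{n,i}\phi(s)=n^{k/r}\phi(i'-ns',\,i''/n-s''),\qquad i\in I_n,
$$
are linear isometries of $L^r(\mathbb R^d)$. Writing $i_b$ and $s_b$ for the $b$-th blocks of coordinates, we have
$$
S_{n,i}G_n(s)=\prod_b n^{m(H_b\wedge1)}\Delta_{1/n}g_b(i_b/n-s_b). \tag{3}
$$
Therefore
$$
W_n=T_n(G_n),\qquad\text{where}\quad T_n(\phi)=n^{-d}\sum_{i\in I_n}|L(S_{n,i}\phi)|^p. \tag{4}
$$

If the cube $x+[0,1/n]^m$ avoids the origin, then $n^m\Delta_{1/n}g_b(x)$ is the mean of $\partial g_b$ over that cube. In particular,
$$
|n^m\Delta_{1/n}g_b(x)|\vee|\partial g_b(x)|\le\psi_b(z)\qquad\text{if }|z|>2\text{ and }|x+z|\le1. \tag{5}
$$

**Lemma 2.** *Let $\chi$ be the indicator of $\{x\in\mathbb R^m:|x|\le R\}$, where $3\le R<\infty$. If $q\le r$, we also allow $R=\infty$. Then*
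$$
\gamma_{b,n}\,\chi(\cdot/n)\to\gamma_b\quad\text{(rough)},\qquad
\gamma_{b,n}\,\chi\to\gamma_b\,\chi\quad\text{(smooth)}
$$
*in $L^r(\mathbb R^m)$, and all these functions belong to $L^r$. In particular, $G_n\to G$ in $L^r(\mathbb R^d)$ if $q\le r$.*

*Proof.* Drop the index $b$ and put $D_n=n^m\Delta_{1/n}g$. For $0<|x|\le4$ we have $|g(x)|\le C|x|^{m\alpha}$ and, by Leibniz's rule, $|\partial g(x)|\le C|x|^{m(\alpha-1)}$. The definition of $\Delta_{1/n}$, the mean value formula above, and (5) give respectively
$$
|D_n(x)|\le\begin{cases}
Cn^m\sum_{e\in\{0,1\}^m}|x+e/n|^{m\alpha},&|x|\le2/n,\\
C|x|^{m(\alpha-1)},&2/n<|x|\le3,\\
\psi(\lfloor-x\rfloor),&|x|>3.
\end{cases}\tag{6}
$$
The last bound, multiplied by $\chi$, belongs to $L^r$.

*Smooth case.* Here $\gamma_n=D_n\to\partial g$ away from the origin. On the first region in (6), the $L^r$ norm of $D_n$ is $O(n^{m(1-H)})\to0$. On the other two regions dominated convergence applies, because $H>1$ makes $|x|^{m(\alpha-1)}$ locally $r$-integrable.

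*Rough case.* Here
$$
\gamma_n=n^{m(\alpha-1)}D_n(\cdot/n)=\Delta_1\big[f(\cdot/n)h\big]\to\Delta_1h\quad\text{a.e.}
$$
On $\{|x|>3n\}$, the $L^r$ norm of $\gamma_n\chi(\cdot/n)$ is $O(n^{m(H-1)})\to0$. On $\{|x|\le3n\}$, (6) bounds $|\gamma_n|$ by a constant times
$$
\mathbf 1_{\{|x|\le2\}}\sum_e|x+e|^{m\alpha}+\mathbf 1_{\{|x|>2\}}|x|^{m(\alpha-1)}.
$$
This function belongs to $L^r$ because $0<H<1$, so dominated convergence applies.

The last assertion follows because tensor products preserve $L^r$ convergence. ∎

## 4. Proof of Theorem 1(ii)

Here $q=r=\beta$, so $G_n\to G$ in $L^\beta$. Put $F(\phi)=|L(\phi)|^p$. Since $L(\phi)$ has the law of $\|\phi\|_\beta L(Q)$,
$$
\mathbb EF(\phi)=\mathbb E|L(Q)|^p\,\|\phi\|_\beta^p<\infty.
$$
Thus the linear map $L:L^\beta\to L^p(\mathbb P)$ is continuous, and hence so is $F:L^\beta\to L^1(\mathbb P)$. Since $S_{n,i}$ is a linear isometry, the families $(L(S_{n,i}\phi))_\phi$ and $(L(\phi))_\phi$ have the same finite-dimensional laws.

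Let $\phi\in C_c(\mathbb R^d)$ and let $e_1$ be the first unit vector. For fixed $i_2,\dots,i_d$, the row $(F(S_{n,i}\phi))_{0\le i_1<n}$ has the law of the first $n$ terms of the fixed sequence
$$
F(\phi(\cdot+le_1)),\qquad l=0,1,2,\dots
$$
Choose an integer larger than the diameter of the support of $\phi$. Along each residue class modulo this integer, the supports are disjoint, so the terms are i.i.d. By the $L^1$ law of large numbers, the row averages tend to $\mathbb EF(\phi)$ in $L^1$, with the same error for every row. Averaging over rows gives $T_n(\phi)\to\mathbb EF(\phi)$ in $L^1$.

Comparing the sums in (4) term by term, we obtain
$$
\mathbb E|W_n-\mathbb EF(G)|\le\mathbb E|F(G_n)-F(\phi)|+\mathbb E|T_n(\phi)-\mathbb EF(\phi)|+\mathbb E|F(\phi)-F(G)|.
$$
The right side tends to $2\,\mathbb E|F(\phi)-F(G)|$. Now let $\phi\to G$ in $L^\beta$. ∎

## 5. Reduction to finitely many jumps

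We use three classical facts.

- **Campbell's criterion** [9, §3.2]. If $(x_j)$ is a Poisson process with intensity $\mu$ and $u\ge0$ is finite-valued, then $\sum_j u(x_j)<\infty$ a.s. if and only if $\int(1\wedge u)\,d\mu<\infty$.
- **Khintchine's inequality.** For independent fair signs $\epsilon_j$ and $(a_j)\in\ell^2$, the series $\sum\epsilon_ja_j$ converges a.s., and $\mathbb E|\sum\epsilon_ja_j|^p\le C_p(\sum a_j^2)^{p/2}$ for every $p>0$.
- **The Lévy–Itô decomposition** [1, §4]. The positions and signed sizes of the jumps of $L$ form a Poisson process with intensity $ds\,\nu(dy)$. For a bounded rectangle $B$, the sum of the jumps in $B$ of absolute size greater than $\eta$ tends to $L(B)$ as $\eta\downarrow0$. No compensator is needed, since $\nu$ is symmetric.

Write the position of a jump as $s_j=z_j+\xi_j$, with $z_j\in\mathbb Z^d$ and $\xi_j\in Q$. Write its size as $\epsilon_jy_j$, with $\epsilon_j=\pm1$ and $y_j>0$. In these coordinates the intensity is a product measure. By the marking theorem [9, §5.2], we can therefore enumerate the jumps so that:

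- $(z_j,y_j)_j$ is a Poisson process with intensity $(\text{counting measure})\otimes2\nu|_{(0,\infty)}$;
- given $\mathcal G=\sigma(z_j,y_j:j\ge1)$, all the $\xi_j$ and $\epsilon_j$ are independent, each $\xi_j$ is uniform on $Q$, and each $\epsilon_j$ is a fair sign.

The auxiliary uniform variable lets us realise this enumeration on $\Omega$, by the transfer theorem [8, Theorem 6.10]. Write $\mathbb E'$ for conditional expectation given $\mathcal G$, and put
$$
L_M(\phi)=\sum_{j\le M}\epsilon_jy_j\phi(s_j),\qquad L_\infty=L.
$$

By Campbell's criterion, $\phi$ is $L$-integrable exactly when $\sum_jy_j^2\phi(s_j)^2<\infty$ a.s. In that case
$$
L_M(\phi)\to L(\phi)\quad\text{a.s.} \tag{7}
$$
To check this standard representation, condition on all $(s_j,y_j)$. The series then converges a.s., and in $L^2$ in any order. Its sum is therefore the limit in probability of the compound Poisson sums over $\{j:|s_j|\le1/\eta,\ y_j>\eta\}$. So the sum satisfies (2), and it equals $L(\phi)$ for step functions. Both sides are linear, and by (2) both tend to $0$ in probability as $\int v_2(|\phi|)\to0$. Step functions are dense in this sense, which proves (7).

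The next lemma is the key estimate.

**Lemma 3.** *Let $p>\beta$, and under (H2) exclude the case $p=\theta<2$. Let $\mathcal A$ consist of the functions $S_{n,i}G_n$ with $n\ge1$ and $i\in I_n$. If $k=0$, include also the functions $G(t-\cdot)$ with $t\in[0,1]^d$. Then every $\phi\in\mathcal A$ is $L$-integrable, and there are a.s. finite $\mathcal G$-measurable variables $\delta_M\downarrow0$ such that*
$$
\mathbb E'|L_N(\phi)-L_M(\phi)|^p\le\delta_M\qquad(\phi\in\mathcal A,\ 0\le M<N\le\infty).
$$

*Proof.* Here $r=p$. Put $\psi=\bigotimes_b\psi_b\in\ell^q(\mathbb Z^d)$.

Consider the $b$-th factor of (3) on a cube $z+[0,1)^m$. If $|z|>2$, it is bounded pointwise by $\psi_b(z)$, by (5). If $|z|\le2$, then $|i_b/n-s_b|\le3$ on this cube. Lemma 2 with $R=3$ and a change of variables then bound its $L^p$ norm on the cube by $C=C\psi_b(z)$. The same two bounds hold for the factors of $G(t-\cdot)$ when $k=0$. Multiplying over $b$ gives
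$$
\int_{z+Q}|\phi(s)|^p\,ds\le C\psi(z)^p\qquad(\phi\in\mathcal A,\ z\in\mathbb Z^d).
$$

Set $\eta_j=y_j\phi(s_j)$ and $w_j=y_j\psi(z_j)$. Under (H2), let $J$ be the set of all indices. Under (H1), let $J=\{j:|z_j|\le2\}$. We have shown that
$$
\mathbb E'|\eta_j|^p\le Cw_j^p\quad\text{for all }j,\qquad |\eta_j|\le w_j\quad\text{for }j\notin J.
$$

Put $a=p\wedge2>\beta$. Campbell's criterion and (1) give
$$
\sum_jw_j^2<\infty,\qquad\sum_{j\in J}w_j^a<\infty\qquad\text{a.s.} \tag{8}
$$
For the first sum, use $\psi\in\ell^\theta$. For the second sum under (H2), use $a\wedge\theta=q$ and note that the case $a=\theta<2$ has been excluded. Under (H1), the second sum involves only finitely many cubes, so $v_a(1)<\infty$ suffices.

Now split $\sum_{j>M}\eta_j^2$ according to whether $j\in J$. On $J$, use subadditivity of $x^{p/2}$ if $p\le2$, and Minkowski's inequality in $L^{p/2}$ if $p>2$. This gives
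$$
\mathbb E'\Big(\sum_{j>M}\eta_j^2\Big)^{p/2}\le C\Big(\sum_{j>M,\ j\in J}w_j^a\Big)^{p/a}+C\Big(\sum_{j>M}w_j^2\Big)^{p/2}.
$$
The right side does not depend on $\phi$. By (8), it is finite and decreases to $0$. Taking $M=0$ shows that $\phi$ is $L$-integrable. Khintchine's inequality and (7) finish the proof. ∎

## 6. Proof of Theorem 1(i)

Put $\bar p=p\vee1$ and $\varrho(x,y)=|x^{1/\bar p}-y^{1/\bar p}|^{\bar p}$ for $x,y\ge0$. On any measure space, the triangle inequality gives
$$
\varrho(\|u\|_p^p,\|v\|_p^p)\le\|u-v\|_p^p. \tag{9}
$$
We use the usual approximation principle for finite nonnegative random variables in the following form.

> **(A)** Suppose that $A_n^l\to A^l$ stably for each $l$, that $A^l\to A$ in probability, and that $\lim_l\limsup_n\mathbb E'\varrho(A_n,A_n^l)=0$ a.s. Then $A_n\to A$ stably.

Indeed, the bound $\mathbb P(\varrho>\eta)\le\mathbb E[1\wedge\eta^{-1}\mathbb E'\varrho]$ and Fatou's lemma give $\lim_l\limsup_n\mathbb P(\varrho(A_n,A_n^l)>\eta)=0$ for every $\eta>0$. Now apply [6, Theorem 3.2] to the pairs $(A_n^{1/\bar p},\zeta)$, where $\zeta$ is any $\mathcal F$-measurable variable.

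Define $T_n^M$ as in (4), with $L_M$ in place of $L$, and put
$$
Z^M(\phi)=\sum_{j\le M,\ z_j'=0}y_j^p\,\Phi_\phi(U_j,s_j'').
$$

**Step 1: $T_n^M(\phi)\to Z^M(\phi)$ stably, for $M<\infty$ and $\phi\in C_c(\mathbb R^d)$.** We have
$$
T_n^M(\phi)=n^{k-d}\sum_{i\in I_n}\Big|\sum_{j\le M}\epsilon_jy_j\,\phi(i'-ns_j',\,i''/n-s_j'')\Big|^p.
$$
The $j$-th term vanishes unless $|i'/n-s_j'|\le C/n$. Since $k\ge1$, the points $s_1',\dots,s_M'$ are a.s. distinct and avoid the boundary of $[0,1]^k$. So the following hold for all large $n$:

- each inner sum has at most one nonzero term;
- jumps with $z_j'\ne0$ contribute nothing;
- for the other jumps $s_j'=\xi_j'$, and $i'$ may be summed over all of $\mathbb Z^k$.

The sum over $i''$ is a Riemann sum. Since $|\phi|^p$ is uniformly continuous and only boundedly many $i'$ contribute,
$$
T_n^M(\phi)=\sum_{j\le M,\ z_j'=0}y_j^p\,\Phi_\phi(n\xi_j',s_j'')+o(1)\quad\text{a.s.} \tag{10}
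$$

The vector $\xi'=(\xi_j')_{j\le M}$ is uniform on $[0,1)^{kM}$. Let $\zeta$ be bounded and $\mathcal F$-measurable, and let $l\in\mathbb Z^{kM}\setminus\{0\}$. The Riemann–Lebesgue lemma, applied to $x\mapsto\mathbb E[\zeta\mid\xi'=x]$, gives
$$
\mathbb E\big[\zeta e^{2\pi\mathrm in\,l\cdot\xi'}\big]\to0.
$$
Hence $n\xi'$ modulo $1$ converges stably, on the torus, to $(U_j)_{j\le M}$. The function $\Phi_\phi$ is continuous, and it is $\mathbb Z^k$-periodic in its first argument. The claim follows from (10) and the continuous mapping theorem.

**Step 2: $T_n^M(G_n)\to Z^M(G)$ stably, for $M<\infty$.** Put $c_M=M^p\sum_{j\le M}y_j^p$. Given $\mathcal G$, both $s_j$ and $(U_j,s_j'')$ are uniform on unit cubes. Since $S_{n,i}$ is an isometry of $L^p$, Fubini's theorem gives
$$
\mathbb E'T_n^M(\phi)\le c_M\|\phi\|_p^p,\qquad\mathbb E'Z^M(\phi)\le c_M\|\phi\|_p^p\qquad(\phi\in L^p). \tag{11}
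$$

Under (H2), Lemma 2 gives $G_n\to G$ in $L^p$. Under (H1), take the $\mathcal G$-measurable radius $R=3+\max_{j\le M}|z_j|$. Replacing $G_n$ by $G_n\mathbf 1_{\{|x|\le Rn\}}$ does not change $T_n^M(G_n)$, and these truncated functions tend to $G$ in $L^p$ by Lemma 2.

In either case, (9) and (11) show that for $\phi\in C_c$,
$$
\limsup_n\mathbb E'\varrho\big(T_n^M(G_n),T_n^M(\phi)\big)\le c_M\|G-\phi\|_p^p
$$
and
$$
\mathbb E'\varrho\big(Z^M(G),Z^M(\phi)\big)\le c_M\|G-\phi\|_p^p.
$$
Let $\phi\to G$ in $L^p$ along a sequence in $C_c$, and apply Step 1 and (A).

**Step 3: $M\to\infty$.** Averaging Lemma 3 over $i\in I_n$ and using (9), we get, for all $n$ and $M$,
$$
\mathbb E'\varrho\big(W_n,T_n^M(G_n)\big)\le\delta_M,\qquad\mathbb E'T_n^M(G_n)\le\delta_0.
$$
The second bound, Step 2 and the portmanteau theorem give
$$
\mathbb P(Z^M(G)>x)\le\mathbb E[1\wedge(\delta_0/x)]\qquad(x>0).
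$$
The right side does not depend on $M$ and tends to $0$ as $x\to\infty$. Since $Z^M(G)\uparrow Z$ a.s., we conclude that $Z<\infty$ a.s. The first bound, Step 2 and (A) now give $W_n\to Z$ stably. ∎

## 7. Proof of Theorem 1(iii)

Choose $p_*>r$ such that $p_*\ne\theta$ and $\alpha_b+1/p_*>1$ for every $b$. If $p$ is replaced by $p_*$, all factors remain smooth and $q$ does not decrease, so (D) still holds. Hence Lemma 3 applies with exponent $p_*$.

The fields $Y_M(t)=L_M(G(t-\cdot))$ are jointly measurable. Define $Y(t)=\lim_MY_M(t)$ where a finite limit exists, and $Y(t)=0$ elsewhere. By Lemma 3 and (7), $Y$ is a measurable version of $L(G(t-\cdot))$, and
$$
\mathbb E'\int_Q|Y-Y_M|^{p_*}\,dt\le\delta_M\to0.
$$
Taking $M=0$ shows that $Y\in L^{p_*}(Q)\subset L^p(Q)$ a.s. The bound also shows that $\int_Q|Y-Y_M|\,dt\to0$ in probability.

Since $\alpha_b>1-1/r\ge0$, each $g_b$ is continuous and $\partial g_b$ is locally integrable. Therefore the increment of $g_b$ over any rectangle equals the integral of $\partial g_b$ over it. To see this, remove the slab $|x_1|<\eta$, apply the fundamental theorem of calculus, and let $\eta\downarrow0$.

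For the cell $B=(i+Q)/n$, it follows that
$$
\int_BY_M(t)\,dt=L_M\big(\Delta_{1/n}g(i/n-\cdot)\big).
$$
Let $M\to\infty$ and use (7). Almost surely, for all $n$ and all $i\in I_n$,
$$
\int_{(i+Q)/n}Y(t)\,dt=\Delta_{1/n}X(i/n).
$$

Thus $W_n=\|P_nY\|_{L^p(Q)}^p$, where $P_n$ replaces a function by its mean on each cell. By Jensen's inequality, $P_n$ is a contraction of $L^p(Q)$. Also $P_nu\to u$ uniformly for every $u\in C([0,1]^d)$. By density, $P_nu\to u$ in $L^p(Q)$ for every $u\in L^p(Q)$. Applying this to the paths of $Y$ gives $W_n\to\int_Q|Y(t)|^p\,dt$ almost surely. ∎
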